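\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ascr{{\mathscr A}}
\def\Kscr{{\mathscr K}}
\def\Acal{{\mathcal A}}
\def\Fcal{{\mathcal F}}
\def\Scal{{\mathcal S}}
\def\G{\Gamma}
\def\bb{\mathrm{bb}}
\def\GP{\mathrm{gp}}
\def\bs{\backslash}
\def\eps{\varepsilon}
\newcommand\cha{\operatorname{ch}}
\newcommand\chern{\operatorname{c}}
\newcommand\Chern{\operatorname{C}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\gr{\operatorname{gr}}
\newcommand\supp{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
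\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Hodge level of Goresky-Pardon lifts without stratified resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14G35, 14F43, 32S35}

\begin{abstract}
Let $X$ be a compact complex-algebraic variety with a stratification and compatible holomorphic retractions onto its strata. We observe that a differential form which is basic for these retractions can be pulled back along every holomorphic map from a manifold to $X$. This gives a short proof of Looijenga's theorem that the Goresky-Pardon lift of a $k$th Chern class has Hodge level $\ge k$, and removes its hypothesis that a stratified resolution exists. The application to Baily-Borel compactifications then needs no toroidal geometry, and the Tate extensions in the stable cohomology of $\Acal_g^\bb$ follow from Stokes' formula and Borel's theorem.
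\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact stratified complex-algebraic variety and $\Fcal$ a holomorphic vector bundle on the union $\mathring X$ of its open strata. Suppose that $\Fcal$ has a connection whose $k$th Chern form is, near each stratum, pulled back from that stratum. This form then defines a lift of $\chern_k(\Fcal)$ to $H^{2k}(X;\CC)$. The motivating case is that of an automorphic bundle and a Baily-Borel compactification, where Goresky and Pardon \cite{gp} constructed such a connection. Looijenga \cite{loo} recast their construction in terms of holomorphic retractions and proved that the lift lies in $F^kH^{2k}(X;\CC)$, provided $X$ has what he calls a stratified resolution \cite[Thm.~2.8]{loo}. His proof assembles a simplicial resolution from the strata of the resolutions of all stratum closures. To apply it to a Baily-Borel compactification, he constructs compatible toroidal resolutions of all boundary components \cite[\S 4]{loo}.

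Our main point is that no special resolution is needed. If $f:Y\to X$ is a holomorphic map from a manifold and $f(y)$ lies in the stratum $S$, then the composite of $f$ with the retraction onto $S$ is near $y$ a holomorphic map of \emph{manifolds}. So forms of the above kind pull back to $Y$, however $f$ meets the strata. We can therefore work with any of the simplicial resolutions by which Deligne defines the Hodge filtration. The proof (Lemma \ref{lemma:pullback} and the paragraph after it) yields the more general Theorem \ref{thm:main}, and settles a question raised in \cite[\S 2]{loo}.

The last two sections reprove the two applications made in \cite{loo}. For automorphic bundles (Theorem \ref{thm:bb}) we replace the usual nilpotency arguments by the remark that a form invariant under a contraction is a pull-back. For the Tate extensions in the cohomology of $\Acal_g^\bb$ (Theorem \ref{thm:tate}) we replace Deligne cohomology, differential characters and Beilinson's regulator by one transgression formula. No result of \cite{loo} is used. We do not reprove the existence of stratified resolutions, which is no longer needed for these purposes.

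We end with the sources of our ingredients. The complex of forms that we use is due to Verona \cite{verona} and Goresky-Pardon. The closest precursor of Lemma \ref{lemma:pullback} known to us is the lemma at the end of \cite[\S 4]{gp}, where a smooth extension of the form to a resolution is assumed. Testing forms on all smooth varieties over $X$ is also the viewpoint of Huber and J\"order \cite{hj}. According to \cite{loo}, the Hodge level property was conjectured by Nair and, independently, by Bloch, and Nair also determined the Tate extensions by automorphic methods. In Section \ref{sect:tate} the test cycle comes from \cite{cl}, the use of complex conjugation from \cite{loo}, and the comparison of a flat connection with its adjoint is the classical construction of Kamber and Tondeur (see \cite{bl}).

\section{Basic forms and the Hodge filtration}\label{sect:basic}

\subsection*{Basic forms}
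Let $X$ be a complex-analytic variety. A \emph{stratification} $\Scal$ is a finite partition of $X$ into connected nonsingular locally closed subvarieties whose closures are unions of strata. A \emph{system of retractions} $\rho$ gives for each $S\in\Scal$ a holomorphic retraction $\rho_S:U_S\to S$ of an open neighborhood of $S$, such that for all $T\in\Scal$,
\begin{equation}\label{eq:compatible}
\rho_S\rho_T=\rho_S\quad\text{near every point of $T\cap U_S$.}
\end{equation}
We take $U_S$ so small that it only meets strata having $S$ in their closure. As in \cite{loo}, we call $(X,\Scal,\rho)$ a \emph{rigidified} stratified variety.

\begin{definition}\label{def:basic}
A \emph{basic form} on an open $U\subseteq X$ is a family $\omega=(\omega_S)_{S\in\Scal}$ of complex $C^\infty$-forms on the manifolds $U\cap S$, such that every $x\in U\cap S$ has an open neighborhood $N$ with
\begin{equation}\label{eq:basic}
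\omega_T=(\rho_S|T)^*\omega_S\quad\text{on $T\cap N$, for all $T\in\Scal$.}
\end{equation}
It has \emph{Hodge level $\ge p$} if each $\omega_S$ is a sum of forms of type $(a,b)$ with $a\ge p$.
\end{definition}

Basic forms make up a complex of sheaves $\Ascr^\bullet_{X,\rho}$. By \eqref{eq:compatible}, its stalk at $x\in S$ is that of the De Rham complex $\Ascr^\bullet_S$. So it resolves $\CC_X$, and a closed basic form $\omega$ on $X$ has a class $[\omega]\in H^\bullet(X;\CC)$.

In \cite{loo} and in our applications each $\rho_S$ is a submersion on $\mathring X$. Since $\mathring X$ is dense, a germ $\alpha$ of a form on $S$ is then determined by $\rho_S^*\alpha|\mathring X$, and the two have the same Hodge level. So a basic form amounts to a form on $\mathring X$ which near each $x\in S$ is such a pull-back. This is how $\Ascr^\bullet_{X,\rho}$ appears in \cite{loo}.

\begin{theorem}\label{thm:main}
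Let $(X,\Scal,\rho)$ be a rigidified stratified variety with $X$ compact and algebraic. If $\omega$ is a closed basic $m$-form on $X$ of Hodge level $\ge p$, then $[\omega]\in F^pH^m(X;\CC)$.
\end{theorem}

\begin{lemma}\label{lemma:pullback}
Let $f:Y\to X$ be a holomorphic map from a complex manifold and $\omega$ a basic form on $U\subseteq X$. There is a unique $C^\infty$-form $f^*\omega$ on $f^{-1}U$ whose germ at any $y$ with $f(y)\in S$ is $(\rho_Sf)^*\omega_S$. The operation $f^*$ commutes with $d$, preserves types, and satisfies $h^*f^*=(fh)^*$ for every holomorphic map of manifolds $h:Y'\to Y$.
\end{lemma}
\begin{proof}
Let $f(y)\in S$ and let $N$ be a neighborhood of $f(y)$ as in \eqref{eq:basic}. If $f(y')\in T\cap N$, then as germs at $y'$,
\[
(\rho_Tf)^*\omega_T=(\rho_S\rho_Tf)^*\omega_S=(\rho_Sf)^*\omega_S
\]
by \eqref{eq:basic} and \eqref{eq:compatible}. So the prescribed germs at all points near $y$ are those of the one form $(\rho_Sf)^*\omega_S$. The remaining assertions are local, and hold because $\rho_Sf$ is a holomorphic map of manifolds.
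\end{proof}

We recall the definition of the Hodge filtration \cite[5.3, 6.2, 8.1--8.2]{deligne}. Every compact algebraic variety $X$ has a proper hypercovering $\eps_\bullet:X_\bullet\to X$ with all $X_n$ nonsingular and compact. By cohomological descent, the total complex $\Kscr^\bullet$ of the double complex $(\eps_{n*}\Ascr^q_{X_n})_{n,q}$ is a soft resolution of $\CC_X$. The space $F^pH^m(X;\CC)$ consists of the classes of those cocycles in $\Kscr^m(X)$ whose components all have Hodge level $\ge p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The face maps $\partial_0,\partial_1:X_1\to X_0$ satisfy $\eps_0\partial_0=\eps_0\partial_1$, so the lemma gives $\partial_0^*\eps_0^*=\partial_1^*\eps_0^*$ on basic forms. Hence $\eps_0^*:\Ascr^\bullet_{X,\rho}\to\eps_{0*}\Ascr^\bullet_{X_0}\subseteq\Kscr^\bullet$ is a map of complexes to $\Kscr^\bullet$. It is a map between resolutions of $\CC_X$ that extends the identity. So $[\omega]$ is represented by the cocycle $\eps_0^*\omega$, which has Hodge level $\ge p$.
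\end{proof}

\begin{remark}
Let $\Omega^\bullet_{X,\rho}$ be the complex of holomorphic basic forms. As $\eps_0^*$ is a map of filtered complexes of sheaves, the image of $\mathbb H^m(X,\Omega^{\ge p}_{X,\rho})$ in $H^m(X;\CC)$ also lies in $F^p$. This is the comparison asked for in \cite[\S 2]{loo}, where it is anticipated that it would lead to a simpler proof.
\end{remark}

\subsection*{Chern class lifts}
Let $\Fcal$ be a holomorphic vector bundle on $\mathring X$. A connection $\nabla$ on $\Fcal$ is \emph{of type $(1,0)$} if its $(0,1)$-part is $\bar\partial$. Its curvature then has no $(0,2)$-part, so the Chern form $\Chern_k(\Fcal,\nabla)$ has Hodge level $\ge k$.

The lift in \cite{loo} is attached to an `isoholonomic flat $\rho$-connection' $\nabla_\rho$. This structure provides an open cover $(U_\alpha)$ of $X$ and flat holomorphic connections $\nabla^\alpha$ on $\Fcal|U_\alpha\cap\mathring X$, whose differences along the fibers of the retractions are nilpotent. One chooses a subordinate partition of unity $(\phi_\alpha)$ by basic functions and puts $\nabla=\sum\phi_\alpha\nabla^\alpha$. Then $\chern_k(\Fcal,\nabla_\rho)$ is by definition the class of $\Chern_k(\Fcal,\nabla)$, regarded as a basic form. Since $\nabla$ is of type $(1,0)$, Theorem \ref{thm:main} gives \cite[Thm.~2.8]{loo}, with no hypothesis on resolutions:

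\begin{corollary}\label{cor:main}
Let $X$ be compact and algebraic. If the $k$th Chern form of a connection of type $(1,0)$ on $\Fcal$ is basic, then its class lies in $F^kH^{2k}(X;\CC)$. In particular, $\chern_k(\Fcal,\nabla_\rho)\in F^kH^{2k}(X;\CC)$. \qed
\end{corollary}

\begin{remark}[on the definition of $\chern_k(\Fcal,\nabla_\rho)$]\label{rem:nilpotent}
This remark is not used later. The above definition presupposes that the Chern form is basic, and that calls for some care with the word `nilpotent'. It is enough that near each $x\in S$ the bundle $\Fcal$ has a filtration by subbundles, preserved by the $\nabla^\alpha$ with $x\in\supp\phi_\alpha$, such that these induce on $\gr\Fcal$ the same connection along the fibers of $\rho_S$. Indeed, Chern forms do not change on passing to $\gr\Fcal$. There we write $\nabla^\alpha=d+A_\alpha$ in a local frame that is flat for one of these connections. Both $A_\alpha$ and $dA_\alpha=-A_\alpha\wedge A_\alpha$ are annihilated by contraction with vectors tangent to the fibers. So $A_\alpha$ is locally a pull-back from $S$, and hence so are $\sum\phi_\alpha A_\alpha$ and the Chern forms. If, as in \cite{loo}, $\rho_S|\mathring X$ is near $x$ a surjective submersion with connected general fiber, they are then basic.

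Pointwise nilpotency alone does not suffice. Stratify $\CC^3$, with coordinates $(a,b,v)$, by the flag $\{0\}\subset\{v=0\}$, with the linear retractions. On the trivial bundle of rank two, patch $d$ with $d+A$, where
\[
A=\gamma^{-1}d\gamma,\qquad
\gamma=\begin{pmatrix}1&0\\a&1\end{pmatrix}
\begin{pmatrix}e^b&0\\0&e^{-b}\end{pmatrix}
\begin{pmatrix}1&1/v\\0&1\end{pmatrix},
\]
using a cut-off function $\phi(a,b)$ equal to $1$ near $0$. Then $A$ is nilpotent along the $v$-lines, but the curvature $R$ of $d+\phi A$ has $\Tr R^2=2(\phi^2-\phi)\,d\phi\wedge\Tr A^3$. This involves $dv$, since $\gamma$ is a local isomorphism to $\SL(2,\CC)$. In such a case the recipe defines no class. Whenever it does define one, Corollary \ref{cor:main} applies.
\end{remark}

For the next section we record a standard fact.

\begin{lemma}\label{lemma:partition}
If $X$ is compact, every open cover of $X$ has a subordinate partition of unity by basic functions.
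\end{lemma}
\begin{proof}
It suffices to approximate any continuous $f:X\to\RR$ uniformly by basic functions, for composing these with smooth functions on $\RR$ gives bump functions. We treat the strata in order of increasing dimension. Suppose $f$ is basic near the union $Z$ of the strata preceding $S$. It is then basic near $S\smallsetminus K$ for some compact $K\subseteq S$. Enlarging $K$, choose a smooth $g$ on $S$ that is close to $f|S$ and equal to it outside $K$. Let $\chi:X\to[0,1]$ be continuous, equal to $1$ near $K$ and supported in a small neighborhood of $K$. Then $\chi\cdot g\rho_S+(1-\chi)f$ is close to $f$, equals $f$ near $Z$, and equals $g\rho_S$ near $S$.
\end{proof}

\section{Application to Baily-Borel compactifications}\label{sect:bb}

\subsection*{Siegel domain coordinates}
Let $G$ be the group of real points of a connected reductive $\QQ$-group, with compact center, whose symmetric space $D$ has a $G$-invariant complex structure. Let $\G\subset G$ be a neat arithmetic subgroup and $X=\G\bs D^\bb$ the Baily-Borel compactification, a projective variety. Let $\Fcal$ be an automorphic bundle on $D$. It is the restriction of a homogeneous holomorphic bundle $\check\Fcal$ on the compact dual $\check D$, and it descends to a bundle $\Fcal_\G$ on $\mathring X=\G\bs D$.

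We index the rational boundary components $D(P)$ by their normalizers $P$, including $D(G)=D$. We write $Q\le P$ if $D(P)$ lies in the closure of $D(Q)$. Let $U_P$ be the center of the unipotent radical $R_u(P)$, and let $D_P=U_P(\CC)D$, an open subset of $\check D$. We use the following classical facts (\cite{bb}, \cite[Ch.~III]{amrt}).
\begin{enumerate}
\item[(a)] The canonical projection $D\to D(P)$ extends to a $P$-equivariant holomorphic map $\rho_P:D_P\to D(P)$. It is a $C^\infty$ principal bundle for $N_P=R_u(P)U_P(\CC)$.
\item[(b)] There are holomorphic coordinates $D_P\cong D(P)\times\CC^m\times U_P(\CC)$ in which $\rho_P$ is the first projection, and in which a one-parameter subgroup $w_P$ of the radical of $P$ acts by $w_P(t)(s,z,u)=(s,tz,t^2u)$ for $t>0$. We put $R_P=w_P(\RR_{>0})R_u(P)$. This is a normal subgroup of $P$, canonically attached to it.
\item[(c)] If $Q\le P$, then $\rho_P$ factors through $\rho_Q$ and $U_Q\subseteq U_P$, so that $D_Q\subseteq D_P$. Moreover $P\cap Q$ is parabolic and hence contains $R_Q$.
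\item[(d)] Each $x\in D(P)$ has arbitrarily small open neighborhoods $\Omega_x$ in $D^\bb$ that are invariant under the stabilizer $\G_x\subset P$, meet only the $D(Q)$ with $Q\le P$, and are such that $\G_x\bs\Omega_x$ embeds openly in $X$. The $\rho_P$ induce a system of retractions on $X$.
\end{enumerate}

\subsection*{Conical connections}
\begin{definition}
A $\G$-invariant connection on $\Fcal$ is \emph{conical} if near every $x\in D(P)$ it is the restriction of an $R_P$-invariant connection on $\check\Fcal|\rho_P^{-1}V$, for some neighborhood $V$ of $x$ in $D(P)$.
\end{definition}

\begin{theorem}\label{thm:bb}
The Chern forms of a conical connection are basic. Their classes $\chern_k^\GP(\Fcal_\G)$ do not depend on the connection. There exists a conical connection of type $(1,0)$, and hence $\chern_k^\GP(\Fcal_\G)\in F^kH^{2k}(X;\CC)$.
\end{theorem}
\begin{proof}
Let $\alpha$ be a $w_P$-invariant form on $\rho_P^{-1}V$. Letting $t\to0$ in $\alpha=w_P(t)^*\alpha$, we find by (b) that $\alpha=\rho_P^*(\alpha|V\times0\times0)$. This applies to the Chern forms of a conical connection and to the transgression forms of a pair of them. So all these forms are basic, which proves the first two assertions.

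By (a), $\check\Fcal|D_P$ is the pull-back of the $C^\infty$-bundle $\Fcal(P)=N_P\bs(\check\Fcal|D_P)$ on $D(P)$. The latter is homogeneous under the reductive group $P/R_u(P)$, and the Cartan decomposition gives it an invariant connection (the Nomizu connection, see \cite[\S 5]{gp}). Pull this back to $D_P$ and replace its $(0,1)$-part by $\bar\partial$. Since $P$ acts holomorphically, the result is a $P$-invariant connection $\nabla^P$ of type $(1,0)$ on $\check\Fcal|D_P$.

Cover $X$ by finitely many sets $\G_x\bs\Omega_x$ as in (d), with $x\in D(P_x)$, and let $(\phi_x)$ be a subordinate basic partition of unity. Put $\nabla=\sum\phi_x\nabla^{P_x}$. Near a point of $D(Q)$ we then have
\begin{equation}\label{eq:local}
\nabla=\sum\nolimits_i(\psi_i\circ\rho_Q)\,\nabla^{P_i},
\end{equation}
where the $\psi_i$ are smooth functions with sum $1$ on an open $V\subseteq D(Q)$, and the $\nabla^{P_i}$ are $\G$-translates of the $\nabla^{P_x}$ with $P_i\ge Q$. By (c), the right hand side is defined on $\rho_Q^{-1}V$ and is $R_Q$-invariant. So $\nabla$ is conical of type $(1,0)$, and Corollary \ref{cor:main} applies.
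\end{proof}

These classes are the lifts of \cite{gp} and \cite{loo}. Indeed, the connections used there also have the shape \eqref{eq:local}, with $\nabla^{P_i}$ replaced by the pull-back of a connection on (part of) $\Fcal(P_i)$ that commutes with the action of the linear factor $L^\ell_{P_i}$ of the Levi quotient. (In \cite{gp} this is called parabolic induction. In \cite{loo}, choose the local trivializations compatibly with $L^\ell_{P_i}$.) Since $R_Q$ acts on $\Fcal(P_i)$ through $L^\ell_{P_i}$, these connections are conical.

\section{The Tate extensions for $\Acal_g^\bb$}\label{sect:tate}

\subsection*{Stable cohomology}
Fix $k=2r+1$ with $r\ge1$, let $g\gg r$, and let $\Fcal$ be the Hodge bundle on $\Acal_g$. We need two published results.

The first describes the stable cohomology (\cite{borel1}, \cite{charney-lee}, \cite[Thm.~1.2]{cl}). In the stable range, $H^\bullet(\Acal_g;\QQ)$ is the polynomial algebra on the odd Chern characters $\cha_{2j+1}(\Fcal)$. The algebra $H^\bullet(\Acal_g^\bb;\QQ)$ is the polynomial algebra on primitive lifts $\widetilde{ch}_{2j+1}$ of these ($j\ge0$) and on primitive classes $y_j$ of degree $4j+2$ ($j\ge1$) that vanish on $\Acal_g$. On the graded pieces of the weight filtration, these generators have type $(2j+1,2j+1)$ and $(0,0)$ respectively. The span of $y_r$ and $\widetilde{ch}_k$ is a mixed Hodge substructure
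\begin{equation}\label{eq:tate}
0\to\QQ(0)\to H^{2k}_{\mathrm{pr}}\to\QQ(-k)\to0 .
\end{equation}
So $F^kH^{2k}_{\mathrm{pr}}$ is spanned by $\widetilde{ch}_k+\lambda y_r$ for a unique $\lambda\in\CC$. The class of \eqref{eq:tate} is the image of $(2\pi i)^k\lambda$ in $\CC/\QQ(k)$, where $\QQ(k)=(2\pi i)^k\QQ$.

The second is Borel's theorem \cite{borel1,borel2}. Let $C_g$ be the cone of positive definite real symmetric $g\times g$ matrices $Y$. Then a rational cycle $B$ on $\GL(g,\ZZ)\bs C_g$ that generates the primitive stable homology in degree $2k-1$ satisfies
\begin{equation}\label{eq:borel}
\int_B\Tr\big((Y^{-1}dY)^{2k-1}\big)\in\QQ^\times\zeta(k).
\end{equation}
(Borel normalizes by the rational cohomology of the compact dual, which divides both sides by $\pi^k$.)

The lift $\cha_k^\GP(\Fcal)$ is defined on a neat normal cover, where it is invariant under the covering group. It therefore descends to $\Acal_g^\bb$. By Theorem \ref{thm:bb} and the strictness of morphisms of mixed Hodge structures, it lies in $F^k$.

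\begin{theorem}\label{thm:tate}
We have $\cha_k^\GP(\Fcal)=\widetilde{ch}_k+\lambda y_r$ and $(2\pi i)^k\lambda\in\QQ^\times\zeta(k)+\QQ(k)$. So the extension \eqref{eq:tate} does not split, the real part of $\cha_k^\GP(\Fcal)$ is rational, and its imaginary part is a nonzero rational multiple of $\pi^{-k}\zeta(k)\,y_r$.
\end{theorem}

This is \cite[Thm.~5.1]{loo}, except that the number $\pi^{-k}\zeta(k)$ is there attached to the class in $\CC/\QQ(k)$. In that normalization the class is a rational multiple of $\zeta(k)$, which is also how the result is quoted in \cite{jp}.

\subsection*{Proof of Theorem \ref{thm:tate}}
The kernel of $H^{2k}(\Acal_g^\bb)\to H^{2k}(\Acal_g)$ is spanned by the monomials involving some $y_j$. It thus has only types $(p,p)$ with $p<k$ and meets $F^k$ trivially. Both $\cha_k^\GP(\Fcal)$ and $\widetilde{ch}_k+\lambda y_r$ lie in $F^k$ and lift $\cha_k(\Fcal)$, so they are equal.

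\smallskip\noindent\emph{The connection.}
The fiber of $\Fcal$ at a point $\tau$ of the Siegel upper half space is $\{(\tau v,v):v\in\CC^g\}$. In the frame given by $v$, the invariant hermitian metric is $v^*Yv$, with $Y=\operatorname{Im}\tau$. Complex conjugation on $\Acal_g$ is induced by $\iota(\tau)=-\bar\tau$, and it lifts antilinearly to $\Fcal$ by $v\mapsto\bar v$.

Take the connection $\nabla$ constructed in the proof of Theorem \ref{thm:bb}, for the congruence subgroup of level $3$. If $D(Q)$ is a point, then \eqref{eq:local} shows that $\nabla=\nabla^Q$ near it, and $\nabla^Q$ is the connection for which the $U_Q(\CC)$-invariant sections are flat. These properties survive averaging over the finite group generated by $\Sp(2g,\ZZ/3)$ and $\iota$. So we may assume that $\nabla$ is a conjugation invariant connection on the orbifold $\Acal_g$, and that $\nabla=d$ in the above frame on a neighborhood $N$ of the zero-dimensional cusp $\infty$. If $R$ is its curvature, then $\omega=\Tr((-R)^k)/k!$ represents $(2\pi i)^k\cha_k^\GP(\Fcal)$. It vanishes on $N$ and satisfies $\iota^*\omega=\bar\omega$.

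\smallskip\noindent\emph{The cycle.}
Map $B$ to $\Acal_g$ by $\tau=itY$. For $t$ large it lands in $N$, and letting $t\to\infty$ shows that it bounds a cone $B'$ in $N$ with vertex $\infty$. Since $H_{2k-1}(\Acal_g;\QQ)=0$, it also bounds a rational chain $Z$ in $\Acal_g$. Let $z\in H_{2k}(\Acal_g^\bb;\QQ)$ be the class of $Z-B'$. As $\omega$ vanishes on $N$,
\begin{equation}\label{eq:period}
\Pi:=\int_Z\omega=(2\pi i)^k\big(\langle\widetilde{ch}_k,z\rangle+\lambda\langle y_r,z\rangle\big).
\end{equation}

\smallskip\noindent\emph{The imaginary part of $\Pi$.}
Since $\iota$ fixes $B$ pointwise, $Z-\iota Z$ is a rational cycle in $\Acal_g$. Hence
\[
\Pi-\overline\Pi=\int_{Z-\iota Z}\omega=(2\pi i)^k\langle\cha_k(\Fcal),Z-\iota Z\rangle\in\QQ(k).
\]

\smallskip\noindent\emph{The real part of $\Pi$.}
Let $\nabla+\theta$ be the connection adjoint to $\nabla$ for the hermitian metric. Its curvature is $-R^*$, so for odd $k$ its Chern character form is $-\bar\omega$. Writing $R_t$ for the curvature of $\nabla+t\theta$, the transgression formula gives on $\Acal_g$
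\[
\omega+\bar\omega=dT,\qquad T=\frac1{(k-1)!}\int_0^1\Tr(\theta R_t^{k-1})\,dt .
\]
On $N\cap\Acal_g$ we have $\theta=Y^{-1}dY$ and $R_t=(t^2-t)\theta^2$. By Stokes' formula and \eqref{eq:borel},
\[
\Pi+\overline\Pi=\int_BT=\frac{(k-1)!}{(2k-1)!}\int_B\Tr\big((Y^{-1}dY)^{2k-1}\big)\in\QQ^\times\zeta(k).
\]

Thus $\Pi\in\QQ^\times\zeta(k)+\QQ(k)$. As $\QQ(k)$ is purely imaginary, \eqref{eq:period} forces the rational number $\langle y_r,z\rangle$ to be nonzero, and solving for $\lambda$ gives the theorem. \qed

\end{document}
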